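# Linear quadratic Chabauty from an approximate Pell equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gajović and Müller on integral points of even degree hyperelliptic curves, over $\mathbb Q$ and over number fields. It uses no height pairings, regular models, intersection theory or generalised Jacobians. The contributions of all bad primes are read off, by Weil reciprocity, from one approximate solution of the polynomial Pell equation.

## 1. Introduction

Let $K$ be a number field and let $f\in\mathcal O_K[x]$ be squarefree of degree $2g+2\ge4$. Put
$$\mathcal U=\operatorname{Spec}\mathcal O_K[x,y]/(y^2-f(x)),\qquad Y=\mathcal U_K,\qquad \omega_j=x^j\,dx/y\quad(0\le j\le g).$$
Let $X$ be the smooth completion of $Y$, $\iota$ its hyperelliptic involution, $J$ its Jacobian, and $r$ the rank of $J(K)$. A $p$-adic quantity is *computable* if an algorithm returns it to any prescribed precision.

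**Theorem 1** (Gajović–Müller [GM, Theorem 1.1]). *Let $K=\mathbb Q$. Suppose that the leading coefficient of $f$ is a square, that $r\le g$, and that $X$ has good reduction at $p$. There are a computable nonzero differential $\omega=\sum_{j=0}^g\gamma_j\omega_j$, with $\gamma_j\in\mathbb Q_p$, and a computable finite set $T\subset\mathbb Q_p$ such that*
$$\int_Q^P\omega\in T\qquad\text{for all }P,Q\in\mathcal U(\mathbb Z).$$
*In particular, $\rho(P)=\int_{\iota P}^P\omega$ is a computable locally analytic function on $\mathcal U(\mathbb Z_p)$, nonconstant on every nonempty open set, with $\rho(\mathcal U(\mathbb Z))\subseteq T$. The same holds for $\rho(P)=\int_Q^P\omega$ if $Q\in\mathcal U(\mathbb Z)$ is given.*

The statement in [GM] has $r=g$ and $p>g$.

### Previous proofs

Gajović and Müller apply the Coleman–Gross $p$-adic height [CG] to the difference of the two points at infinity, an idea they credit to Colmez. They control the local heights away from $p$ by intersection theory.

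Leonhardt and Lüdtke [LL1, LL2] recover the theorem from their Affine Chabauty method, which applies to general affine curves. They replace the height by the logarithm of the generalised Jacobian and an intersection map. Earlier, finiteness of the corresponding Chabauty–Kim locus was proved in [LLM], without explicit functions.

The arithmetic core of the two explicit proofs is the same. One resolves the singularities of an arithmetic surface and uses the intersection pairing on it. One then corrects horizontal divisors by vertical $\mathbb Q$-divisors, using a pseudoinverse of the intersection matrix of each bad fibre.

Over $\mathbb Q$, Runge's method also computes $\mathcal U(\mathbb Z)$ [GM, Appendix A], after which any function takes finitely many known values there. This does not produce the Chabauty function and does not extend to general number fields. We do not use it.

### What is new

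We replace that core by one function $\psi=a(x)+b(x)y$ whose norm $a^2-fb^2$ is nearly constant at each bad prime. It exists by the pigeonhole principle (Lemma 2). Weil reciprocity then treats the bad primes, and Gauss's lemma treats the others (Lemma 3). Theorem 1 follows because $r$ homogeneous linear equations in $g+1$ unknowns have a nonzero solution, and $T$ is given by the closed formula (3).

The proof occupies §§2–3. In §4 the same argument gives the number field theorem. Section 5, on which the proofs do not depend, shows that we obtain exactly the functions and sets of [GM, Theorems 4.1 and 5.1]. We claim a simpler proof, not a faster algorithm: $\psi$ may have large degree.

Several ideas are borrowed. The formulation with logarithmic differentials follows [LL1]. Using compactness of the Jacobian to build functions with nearly prescribed divisors is a device from Rumely's capacity theory [Rum]. A related description of local heights, as limits involving division polynomials, is due to de Jong [dJ].

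### Standard facts used

Besides Riemann–Roch and the compactness of projective varieties over local fields, we use two facts.

* **Weil reciprocity** [Ser, Ch. III]. If $\varphi,\psi$ are rational functions on $X$ whose divisors have disjoint supports, then $\psi(\operatorname{div}\varphi)=\varphi(\operatorname{div}\psi)$. Here $\psi(\sum n_PP)=\prod\psi(P)^{n_P}$.
* **The formal properties of $p$-adic integrals** [Col, Théorème 1]. Fix a branch of $\log$. On smooth curves over $p$-adic fields, $\int_D\omega$ is defined for divisors $D$ of degree zero avoiding the poles of $\omega$. It is additive in $D$, linear in $\omega$, Galois equivariant, and compatible with field extension and pullback. The function $P\mapsto\int_Q^P\omega$ is a locally analytic primitive of $\omega$, and $\int_1^z dz/z=\log z$. For good reduction this is Coleman's integral.

## 2. Three lemmas

Assume that $f$ is monic, and let $\infty_\pm$ be the point at infinity where $y/x^{g+1}=\pm1$. The forms $\omega_0,\dots,\omega_{g-1}$ are holomorphic. The form $\omega_g$ has simple poles at $\infty_-$ and $\infty_+$, with residues $1$ and $-1$. For a rational function $\varphi$ with divisor supported on $Y$, put
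$$\delta(\varphi)=\varphi(\infty_-)/\varphi(\infty_+).$$
We shall express both the logarithm and the valuations of $\delta(\varphi)$ in terms of $\operatorname{div}\varphi$.

The first lemma is Abel's theorem. Its $p$-adic form is known (see [LL2, §3]), and we include the classical proof.

**Lemma 1.** *We have $\int_{\operatorname{div}\varphi}\omega_j=0$ for $j<g$, and $\int_{\operatorname{div}\varphi}\omega_g=\log\delta(\varphi)$.*

*Proof.* We may assume that $\varphi\colon X\to\mathbb P^1$ is nonconstant. After extending the ground field, let $\pi\colon X'\to\mathbb P^1$ be its Galois closure, with conjugate maps $\tau_i\colon X'\to X$. Integrate the identity $\sum_i\tau_i^*\omega_j=\pi^*\operatorname{Tr}_\varphi\omega_j$ from a point above $\infty$ to a point above $0$. This gives
$$\int_{\operatorname{div}\varphi}\omega_j=\int_\infty^0\operatorname{Tr}_\varphi\omega_j.$$
For $j<g$ the trace is holomorphic on $\mathbb P^1$, hence zero. For $j=g$ it has at most simple poles, with residue divisor $(\varphi(\infty_-))-(\varphi(\infty_+))$. It therefore equals $d\log\frac{z-\varphi(\infty_-)}{z-\varphi(\infty_+)}$, whose integral is $\log\delta(\varphi)$. ∎

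Fix an integer $m\ge1$. Let $S$ be the set of finite places of $K$ which divide $m$, or modulo which $f$ is a square over the algebraic closure of the residue field. The latter divide the discriminant of $f$, so $S$ is finite. For each finite place $v$, extend the normalised valuation $v$ to $\overline K_v$ and put
$$Y_v=\{P\in Y(\overline K_v):|m\,x(P)|_v\le1\}.$$

We also need a disc about $\infty_+$. Put $t=1/(4x)$. Since $\sqrt{1+4z}\in1+2z\mathbb Z[[z]]$, we have $f(x)/x^{2g+2}=s(t)^2$ with $s\in1+2t\,\mathcal O_K[[t]]$. Hence
$$\Delta_v=\{P\in X(\overline K_v):\ |t|_v<|m|_v,\ \ |y/x^{g+1}-1|_v<|2|_v\}$$
is the branch $y/x^{g+1}=s(t)$ over the disc $|t|_v<|m|_v$. Thus $\Delta_v$ is a disc with parameter $t$. It contains $\infty_+$ and does not meet $Y_v$. By Weierstrass preparation, a rational function with no zero or pole on $\Delta_v$ has constant absolute value there.

**Lemma 2** (approximate Pell equation). *One can find $n\ge1$ and $\psi=a+by$, with $a,b\in\mathcal O_K[x]$, such that*
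$$\operatorname{div}\psi=n(\infty_--\infty_+)+E-g\infty_+,\tag{1}$$
*where $E$ is effective and is supported on $\Delta_v$ for every $v\in S$.*

*Proof.* Let $\kappa\colon\operatorname{Sym}^gX\to J$ send $E$ to $[E-g\infty_+]$. As $\infty_+$ is not a Weierstrass point, $\kappa^{-1}(0)=\{g\infty_+\}$. In the compact space $(\operatorname{Sym}^gX)(K_v)$, the divisors supported on $\Delta_v$ form an open neighbourhood of $g\infty_+$. The image of its complement is compact and misses $0$. So there is a neighbourhood $V_v$ of $0$ in $J(K_v)$ such that $\kappa(E)\in V_v$ forces $E$ to be supported on $\Delta_v$.

The group $\prod_{v\in S}J(K_v)$ is compact. By the pigeonhole principle, some positive multiple $n[\infty_+-\infty_-]$ lies in every $V_v$. By Riemann–Roch, this class is $\kappa(E)$ for an effective $K$-rational divisor $E$. This gives (1). The function $\psi$ has no pole on $Y$, so after scaling it lies in $\mathcal O_K[x,y]$.

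To find $\psi$, compute $E$ for $n=1,2,\dots$ until its points satisfy the inequalities defining each $\Delta_v$. ∎

Put $c=a(0)^2-f(0)b(0)^2$. For $P\in Y_v$ define
$$\lambda_v(P)=\begin{cases}v(\psi(P))/n,&v\in S,\\0,&v\notin S,\end{cases}$$
and extend $\lambda_v$ additively to divisors supported on $Y_v$.

**Lemma 3.**

(i) *If $\varphi\in\overline K_v(X)^\times$ has divisor supported on $Y_v$, then $v(\delta(\varphi))=\lambda_v(\operatorname{div}\varphi)$.*

(ii) *If $v\in S$, then $c\neq0$, and $n\lambda_v(P)\in\{0,1,\dots,v(c)\}$ for all $P\in\mathcal U(\mathcal O_v)$.*

*Proof.* (i) Let $v\in S$. Weil reciprocity and (1) give
$$\psi(\operatorname{div}\varphi)=\delta(\varphi)^n\,\varphi(E-g\infty_+).$$
The last factor is a unit, because $|\varphi|_v$ is constant on $\Delta_v$ and $E-g\infty_+$ has degree zero. Taking valuations proves the claim.

Now let $v\notin S$. Clear the poles of $\varphi$ to write
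$$\varphi\cdot\prod_{i=1}^k(x-x_i)=A(x)+B(x)y,\qquad |x_i|_v\le1.$$
Scale $\varphi$ so that the coefficients of $A$ and $B$ are integral and at least one is a unit. Both $A\pm By$ have poles of order $k$ at $\infty_\pm$, so $\deg A\le k$ and $\deg B\le k-g-1$. Let $\alpha$ be the coefficient of $x^k$ in $A$, and $\beta$ that of $x^{k-g-1}$ in $B$ (zero if $k\le g$). Then $\varphi(\infty_\pm)=\alpha\pm\beta$.

The polynomial $A^2-fB^2$ has integral roots, so its leading coefficient $\alpha^2-\beta^2$ divides all its coefficients. Its reduction is nonzero, since $f$ is not a square modulo $v$. Hence $\alpha^2-\beta^2$ is a unit. So are its integral factors $\alpha\pm\beta$, and $v(\delta(\varphi))=0$.

(ii) The roots of $u=a^2-fb^2$ are the $x$-coordinates of the affine points of $E$, so they have absolute value greater than $1$. Thus $c=u(0)\ne0$, and $|u(x)|_v=|c|_v$ whenever $|x|_v\le1$. So $\psi(P)$ and $\psi(\iota P)$ are elements of $\mathcal O_v$ whose product $u(x(P))$ has valuation $v(c)$. ∎

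For example, if $f=G^2-c$ with $G\in\mathcal O_K[x]$ monic, Pell's equation has an exact solution. We may then take $\psi=G+y$, $n=g+1$ and $E=g\infty_+$.

## 3. Proof of Theorem 1

If the leading coefficient of $f$ is $e^2$, the substitution $(x,y)\mapsto(e^2x,e^{2g+1}y)$ makes $f$ monic. It sends integral points to integral points and rescales each $\omega_j$. So assume that $f$ is monic. We use the branch with $\log p=0$.

Choose rational divisors $D_1,\dots,D_r$ of degree zero on $Y$ whose classes are independent in $J(\mathbb Q)$. Choose $m\geq1$ so that $m\,x(P)$ is an algebraic integer at every point $P$ of every $D_i$, and apply §2 with this $m$.

Let $\mathcal D$ be the group of all rational divisors of degree zero on $Y$ with this integrality property. They are supported on $Y_q$ for every prime $q$. The group $\mathcal D$ contains the $D_i$ and all differences of integral points. For $\omega=\sum\gamma_j\omega_j$, define a homomorphism $\Lambda_\omega\colon\mathcal D\to\mathbb Q_p$ by
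$$\Lambda_\omega(D)=\int_D\omega-\gamma_g\sum_{q\in S}\lambda_q(D)\log q.\tag{2}$$
It vanishes on principal divisors, since Lemmas 1 and 3(i) and unique factorisation give
$$\Lambda_\omega(\operatorname{div}\varphi)=\gamma_g\Big(\log\delta(\varphi)-\sum_{q}\operatorname{ord}_q(\delta(\varphi))\log q\Big)=0.$$

The conditions $\Lambda_\omega(D_1)=\dots=\Lambda_\omega(D_r)=0$ are $r\le g$ homogeneous linear equations in $\gamma_0,\dots,\gamma_g$. Let $\omega$ be a nonzero solution. Every $D\in\mathcal D$ has a positive multiple which is an integer combination of the $D_i$ plus a principal divisor, and that principal divisor lies in $\mathcal D$. Hence $\Lambda_\omega=0$.

Taking $D=P-Q$ with $P,Q\in\mathcal U(\mathbb Z)$ and using Lemma 3(ii), we obtain
$$\int_Q^P\omega\ \in\ T:=\Big\{\frac{\gamma_g}{n}\sum_{q\in S}k_q\log q\ :\ k_q\in\mathbb Z,\ |k_q|\le\operatorname{ord}_q(c)\Big\}.\tag{3}$$
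The two functions $\rho$ in the theorem have differentials $2\omega$ and $\omega$. As $\omega$ has finitely many zeros, they are nonconstant on every nonempty open set.

**Computability.** As in [GM], the $D_i$ are found by searching for $r$ independent points. Then $m,S,n,\psi,c$ and the rational numbers $\lambda_q(D_i)$ are found exactly.

Coleman integrals are computable; see [Bal] for an efficient algorithm. One can also argue directly, for any $p$ of good reduction. Fix an affine non-Weierstrass algebraic point $P_0$. For an algebraic divisor $D$ of degree zero on $Y$, the search in Lemma 2 gives $ND=F-gP_0+\operatorname{div}\varphi$ with $N\geq 1$ and $F$ in a small disc about $P_0$. Integrate term by term over $F-gP_0$ and apply Lemma 1. Termwise integration from a nearby algebraic point handles arbitrary $p$-adic endpoints.

Finally, apply Cramer's rule to a largest nonvanishing minor of the matrix $(\Lambda_{\omega_j}(D_i))$. It gives a nonzero solution in which each $\gamma_j$ is zero or, up to sign, a minor. So $\omega$, $\rho$ and $T$ are computable. ∎

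In the main case of [GM], where $r=g$ and the closure of $J(\mathbb Q)$ has finite index in $J(\mathbb Q_p)$, the minor to use is $\det(\int_{D_i}\omega_j)_{j<g}$. Otherwise, selecting it requires knowing the rank of a $p$-adic matrix. The same is true of the Chabauty–Coleman method, to which [GM] appeals in that case.

## 4. Number fields

Let $d=[K:\mathbb Q]$ and let $r_K$ be the rank of $\mathcal O_K^\times$. Put $K_p=K\otimes\mathbb Q_p=\prod_{\mathfrak p\mid p}K_{\mathfrak p}$, with trace $\operatorname{tr}\colon K_p\to\mathbb Q_p$. Fix any branch of $\log$ on each $K_{\mathfrak p}$, and take logarithms and integrals componentwise.

**Theorem 2.** *Let $f\in\mathcal O_K[x]$ be monic, and let $X$ have good reduction above $p$. There is a $\mathbb Q_p$-vector space $\Omega$ of differentials $\sum\gamma_j\omega_j$, with $\gamma_j\in K_p$, such that:*

(a) *$\dim\Omega\ge d(g+1)-r_K-r$, and for each $\omega\in\Omega$ there is a finite set $T_\omega$ containing $\operatorname{tr}\int_Q^P\omega$ for all $P,Q\in\mathcal U(\mathcal O_K)$;*

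(b) *the holomorphic forms in $\Omega$ make up a subspace of dimension at least $dg-r$, and for them $\operatorname{tr}\int_Q^P\omega=0$ for all $P,Q\in Y(K)$.*

*Both spaces have computable bases, with computable sets $T_\omega$.*

*Proof.* Let $\Gamma$ be the space of $\gamma\in K_p$ with $\operatorname{tr}(\gamma\log\varepsilon)=0$ for all $\varepsilon\in\mathcal O_K^\times$. Its dimension is at least $d-r_K$. Let $h_K$ be the class number, and let $\alpha_v$ generate the $h_K$-th power of the prime ideal $v$. Put $\ell_\gamma(v)=\operatorname{tr}(\gamma\log\alpha_v)/h_K$. For $\alpha\in K^\times$, the number $\alpha^{h_K}$ is a unit times $\prod_v\alpha_v^{v(\alpha)}$. Therefore
$$\operatorname{tr}(\gamma\log\alpha)=\sum_v v(\alpha)\,\ell_\gamma(v)\qquad(\gamma\in\Gamma).\tag{4}$$

Choose $D_i$, $m$ and $\mathcal D$ as in §3, now over $K$. For $\omega=\sum\gamma_j\omega_j$ with $\gamma_g\in\Gamma$, replace (2) by
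$$\Lambda_\omega(D)=\operatorname{tr}\int_D\omega-\sum_{v\in S}\lambda_v(D)\,\ell_{\gamma_g}(v).$$
By Lemma 1, Lemma 3(i) and (4), this vanishes on principal divisors. Let $\Omega$ be cut out by the $r$ equations $\Lambda_\omega(D_i)=0$. Both dimension bounds follow.

As before, $\Lambda_\omega=0$ on $\mathcal D$ for $\omega\in\Omega$, and Lemma 3(ii) gives
$$T_\omega=\Big\{\frac1n\sum_{v\in S}k_v\,\ell_{\gamma_g}(v)\ :\ k_v\in\mathbb Z,\ |k_v|\le v(c)\Big\}.$$
If $\omega\in\Omega$ is holomorphic, then $D\mapsto\operatorname{tr}\int_D\omega$ is a homomorphism on $J(K)$ killing the $D_i$, so it is zero. Computability follows as in §3. ∎

The function $P\mapsto\operatorname{tr}\int_Q^P\omega$ on $\mathcal U(\mathcal O_K\otimes\mathbb Z_p)$ has differential $\operatorname{tr}\circ\,\omega$, so independent forms give independent functions. When $r\le dg-r_K$ we obtain $d$ such functions, $r_K$ of which vanish on all rational points, as in [GM, Theorem 5.1]. We have not assumed that $p$ splits, nor Condition 1 of [GM].

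## 5. These are the functions and sets of Gajović and Müller

Theorems 4.1 and 5.1 of [GM] describe $\rho$ and $T$ in the language of heights. To recover those statements, we translate.

Néron's local symbol $\langle C,D\rangle_v\in\mathbb Q$ is defined for divisors of degree zero over $\overline K_v$ with disjoint supports [Gr]. It is bi-additive and satisfies $\langle C,\operatorname{div}\varphi\rangle_v=v(\varphi(C))$. Over each finite extension of $K_v$, it is a continuous real-valued function of the points of $D$.

**Proposition 4.** *If $D$ has degree zero and is supported on $Y_v$, then $\langle\infty_--\infty_+,D\rangle_v=\lambda_v(D)$.*

*Proof.* Choose non-Weierstrass points $P_1,\dots,P_g\in Y_v$ with distinct $x$-coordinates. Let $L/K_v$ be a finite extension over which they and the points of $D$ are rational. Let $H\subset J(L)$ be generated by differences of points of $Y_v\cap X(L)$. By Lemma 3(i), the difference of the two sides defines a homomorphism $\mu\colon H\to\mathbb R$.

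The map $(P_i')\mapsto[\sum(P_i'-P_i)]$ from $X(L)^g$ to $J(L)$ is a local homeomorphism at $(P_i)$, because its Jacobian determinant $\det(x(P_i)^j/y(P_i))_{j<g}$ is nonzero. Hence $H$ is open, therefore compact, and $\mu$ is continuous. Since $\mathbb R$ has no nonzero compact subgroup, $\mu=0$. ∎

Now let $h=\sum h_v$ be the Coleman–Gross height for an idèle class character $\chi$ and any admissible choice of complementary subspaces. Its local terms are defined as follows [CG].

* If $\chi_v$ is unramified, then $h_v=\chi_v(\varpi_v)\langle\ ,\ \rangle_v$, where $\varpi_v$ is a uniformiser.
* If $\chi_{\mathfrak p}$ is ramified, then $\mathfrak p\mid p$ and $\chi_{\mathfrak p}=\operatorname{tr}(\gamma_{\mathfrak p}\log(\cdot))$ for some $\gamma_{\mathfrak p}\in K_{\mathfrak p}$ and some branch of $\log$, which we adopt. In this case $h_{\mathfrak p}(\infty_--\infty_+,D)=\operatorname{tr}\int_D\eta_{\mathfrak p}$, where $\eta_{\mathfrak p}$ is $\gamma_{\mathfrak p}\omega_g$ plus a holomorphic form.

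Put $\gamma=(\gamma_{\mathfrak p})$ and $\eta=(\eta_{\mathfrak p})$, with zero components where $\chi$ is unramified. The relation $\sum_v\chi_v(\alpha)=0$ for $\alpha\in K^\times$ shows that $\gamma\in\Gamma$. It also shows that $\ell_\gamma(v)$ equals $-\chi_v(\varpi_v)$ at unramified places and $0$ at ramified places. Proposition 4 therefore gives
$$h(\infty_--\infty_+,D)=\Lambda_\eta(D)\qquad(D\in\mathcal D).$$

Both theorems of [GM] assume that the holomorphic integrals span the dual of $J(K)\otimes\mathbb Q_p$. So there is a holomorphic form $\xi$ with $\operatorname{tr}\int_{D_i}\xi=\Lambda_\eta(D_i)$ for all $i$. By linearity, $h(\infty_--\infty_+,\cdot)=\operatorname{tr}\int\xi$ on $J(K)$, and $\omega=\xi-\eta$ lies in $\Omega$. The function of [GM] is
$$\operatorname{tr}\int_Q^P\xi-\sum_{\mathfrak p\mid p}h_{\mathfrak p}(\infty_--\infty_+,P-Q),$$
which is our $\operatorname{tr}\int_Q^P\omega$. (If $\chi$ is unramified at some $\mathfrak p\mid p$, then [GM] also subtracts $\chi_{\mathfrak p}(\varpi_{\mathfrak p})\lambda_{\mathfrak p}(P-Q)$. This only moves a locally constant term across the equation $\Lambda_\omega(P-Q)=0$.)

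Finally, [GM] builds its finite sets from the sets $T_v$ of values of $\langle\infty_--\infty_+,P-Q\rangle_v$ on local integral points. By Proposition 4,
$$T_v=\{\lambda_v(P)-\lambda_v(Q):P,Q\in\mathcal U(\mathcal O_v)\}.$$
Our proof allows $k_v/n$ to be restricted to $T_v$, which gives exactly their sets. These too can be computed without a regular model. For $v\notin S$ we have $\lambda_v=0$. For $v\in S$, Lemma 3(ii) shows that $\lambda_v(P)$ depends only on $P$ modulo $\varpi_v^{\,v(c)+1}$. Since $Y$ is smooth, Hensel's lemma decides which of these finitely many classes contain a point of $\mathcal U(\mathcal O_v)$.

## References

[Bal] J. S. Balakrishnan, *Coleman integration for even-degree models of hyperelliptic curves*, LMS J. Comput. Math. 18 (2015), 258–265.

[CG] R. F. Coleman and B. H. Gross, *$p$-adic heights on curves*, Adv. Stud. Pure Math. 17 (1989), 73–81.

[Col] P. Colmez, *Intégration sur les variétés $p$-adiques*, Astérisque 248 (1998).

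[dJ] R. de Jong, *Local heights on Galois covers of the projective line*, arXiv:0911.1271.

[GM] S. Gajović and J. S. Müller, *Linear quadratic Chabauty*, arXiv:2307.15781.

[Gr] B. H. Gross, *Local heights on curves*, in Arithmetic Geometry, Springer, 1986, 327–339.

[LL1] M. Leonhardt and M. Lüdtke, *Affine Chabauty I*, arXiv:2511.15949.

[LL2] M. Leonhardt and M. Lüdtke, *Affine Chabauty II*, arXiv:2602.05643.

[LLM] M. Leonhardt, M. Lüdtke and J. S. Müller, *Linear and quadratic Chabauty for affine hyperbolic curves*, arXiv:2301.11193.

[Rum] R. Rumely, *Capacity Theory on Algebraic Curves*, Lecture Notes in Math. 1378, Springer, 1989.

[Ser] J.-P. Serre, *Algebraic Groups and Class Fields*, Graduate Texts in Math. 117, Springer, 1988.
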